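\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{mathrsfs}
\usepackage{mathtools}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The zeros of the H\"{o}rmander--Bernhardsson function]
{The zeros of the H\"{o}rmander--Bernhardsson function: \\ An elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pm\tau_n$, $n=1,2,\ldots$, be the zeros of the function that minimizes the $L^1$ norm over all $f$ of exponential type at most $\pi$ with $f(0)=1$. Bondarenko, Ortega-Cerd\`{a}, Radchenko, and Seip showed by a fixed point argument that the $\ell^2$ norm of $(\tau_n-n-\frac12)$ is at most $0.13$. We give a short proof of the stronger assertion that $0<n+\frac12-\tau_n<1/(8n+4)$ for every $n$. It consists in comparing the sign of the extremal function with a square wave.
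\end{abstract}

\maketitle

\section{Introduction}

H\"{o}rmander and Bernhardsson \cite{HB93} considered in 1993 the extremal problem
\begin{equation}\label{eq:problem}
 M\coloneqq \inf\left\{\|f\|_{L^1(\mathbb R)}\,:\, f\in PW^1,\ f(0)=1\right\},
\end{equation}
where the Paley--Wiener space $PW^1$ consists of the entire functions of exponential type at most $\pi$ that are integrable on the real line. They determined the point evaluation constant $\mathscr C_1=1/M=0.5409\ldots$ to within $10^{-10}$. It is known (see \cite{HB93, BCOS}) that the infimum is attained by exactly one function $\varphi$ and that
\begin{equation}\label{eq:product}
 \varphi(x)=\prod_{n=1}^\infty\left(1-\frac{x^2}{\tau_n^2}\right),\qquad 0<\tau_1<\tau_2<\cdots .
\end{equation}
This description, which defines the numbers $\tau_n$, is all that we will take for granted about~$\varphi$.

The main theorem of Bondarenko, Ortega-Cerd\`{a}, Radchenko, and Seip in \cite{BORS1} is that the distance in $\ell^2$ from $(\tau_n)$ to $(n+\frac12)$ does not exceed $0.13$. We will obtain it from an estimate for each individual zero.

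\begin{theorem}\label{thm:main}
For every $n\ge1$,
\begin{equation}\label{eq:main}
 0<n+\frac12-\tau_n<\frac{1}{8n+4}.
\end{equation}
In particular, the sequence $(\tau_n-n-\frac12)$ has $\ell^2$ norm less than $\frac18=0.125$.
\end{theorem}

The proof in \cite{BORS1} sets up an infinite nonlinear system for the zeros, inverts the Hilbert-type matrix that forms its linear part, and estimates the remainder so that Banach's fixed point theorem applies. The result is the starting point of \cite{BORS2}, where differential and functional equations for a factor of $\varphi$ lead to an expansion of $n+\frac12-\tau_n$ in odd powers of $(n+\frac12)^{-1}$ with nonnegative coefficients. That $n+\frac12-\tau_n$ is positive, decreasing, and of order $1/n$ is therefore known; what is new here is the short route to these facts, with a constant good enough for the theorem of \cite{BORS1}.

Several other methods have appeared since. Differential equations for the extremal function, also in higher dimensions, were derived by Gorbachev \cite{Gor} and by Gon\c{c}alves, Radchenko, and Ramos \cite{GRR}. Bondarenko, Ortega-Cerd\`{a}, and Seip \cite{BOS} located the zeros of the $L^p$ extremals for $1<p<\infty$ through a convex problem in a weighted Hilbert space. Ortega-Cerd\`{a}, Radchenko, and Seip \cite{ORS} found asymptotic expansions of the zeros for all $p>0$, including $p=1$, by identifying and comparing two conformal maps.

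Our argument uses two families of test functions and the partial fraction expansion of the cotangent. It needs no operator theory, differential equation, conformal map, or estimate for the decay of $\varphi$. The idea of comparing $\sgn\varphi$ with $\sgn\cos\pi x$ comes from \cite[p.~188]{HB93} and is also the basis of \cite{BORS1}. The first family of test functions is taken from the orthogonality relations of \cite[Lem.~3.3]{BCOS}, and we use it in a sign argument of the classical kind associated with Markov's theorem on $L^1$ approximation. The point of this note is that such sign arguments show at once that $n+\frac12-\tau_n$ is positive and decreasing (Section~\ref{sec:square}), and that monotonicity then reduces the infinite system to one inequality in one unknown (Section~\ref{sec:proof}).

\section{The sign of \texorpdfstring{$\varphi$}{phi} and square waves}\label{sec:square}

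We put $\tau_0\coloneqq0$, so that $\varphi$ has sign $(-1)^n$ on $(\tau_n,\tau_{n+1})$ for all $n\ge0$. By a \emph{square wave} we mean any translate of $\sgn\cos\pi x$. We recall two standard identities, valid for all real $f$ in $PW^1$ and all square waves $\sigma$:
\begin{equation}\label{eq:two}
 \int_{-\infty}^\infty f(x)\sgn\varphi(x)\,dx=Mf(0),\qquad \int_{-\infty}^\infty f(x)\sigma(x)\,dx=0.
\end{equation}
To get the first (see \cite[Thm.~3.6]{BCOS}), set $g\coloneqq f-f(0)\varphi$. The function $\varepsilon\mapsto\|\varphi+\varepsilon g\|_{L^1(\mathbb R)}$ has a minimum at $0$, and by dominated convergence its derivative there is $\int g\sgn\varphi$. The second holds because the Fourier series of $\sigma$ converges boundedly and contains only frequencies that are odd multiples of $\pi$, while the Fourier transform of $f$ is continuous and vanishes outside $(-\pi,\pi)$. Adding the two, we have
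\begin{equation}\label{eq:basic}
 \int_{-\infty}^\infty f(x)\big(\sgn\varphi(x)+\sigma(x)\big)\,dx=Mf(0).
\end{equation}

\begin{lemma}\label{lem:gap}
We have $\tau_{n+1}-\tau_n>1$ for all $n\ge0$.
\end{lemma}

\begin{proof}
If $I\coloneqq[\tau_n,\tau_{n+1}]$ has length at most $1$, then some square wave $\sigma$ equals $-\sgn\varphi$ in the interior of $I$. The function
\[ f(x)\coloneqq\frac{x^2\varphi(x)}{(x-\tau_n)(x-\tau_{n+1})} \]
is in $PW^1$ and vanishes at $0$, also when $n=0$. Outside $I$ it has the same sign as $\varphi$ almost everywhere. The integrand in \eqref{eq:basic} is thus nonnegative, and its integral is $0$. Hence $\sgn\varphi=-\sigma$ almost everywhere, which contradicts \eqref{eq:two} for $f=\varphi$.
\end{proof}

From now on we take $\sigma(x)=\sgn\cos\pi x$ and set
\[ E\coloneqq\{x>0:\ \varphi(x)\cos\pi x>0\}. \]
For $m=\frac12,\frac32,\ldots$, the even function $f(x)\coloneqq m^2\cos(\pi x)/(m^2-x^2)$ is in $PW^1$, and $f(0)=1$. Since $\sgn\varphi+\sigma$ equals $2\sigma$ on $E\cup(-E)$ and vanishes almost everywhere else, \eqref{eq:basic} becomes
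\begin{equation}\label{eq:E}
 \int_E\frac{m^2}{m^2-x^2}\,|\cos\pi x|\,dx=\frac M4,\qquad m=\tfrac12,\tfrac32,\ldots .
\end{equation}

\begin{lemma}\label{lem:upper}
We have $\tau_n<n+\frac12$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Suppose that $n\ge1$ is the first index for which this fails, and put $a\coloneqq n-\frac12$ and $b\coloneqq n+\frac12$. On $(a,b)$, the sign of $\varphi$ is then $(-1)^{n-1}$ and that of $\cos\pi x$ is $(-1)^n$. So the nonempty open set $E$ does not meet $[a,b]$, and consequently
\[ \frac{a^2}{a^2-x^2}-\frac{b^2}{b^2-x^2}=\frac{(b^2-a^2)x^2}{(a^2-x^2)(b^2-x^2)}>0,\qquad x\in E. \]
But then \eqref{eq:E} cannot hold for both $m=a$ and $m=b$.
\end{proof}

In terms of $\delta_n\coloneqq n+\frac12-\tau_n$, the two lemmas say that
\begin{equation}\label{eq:monotone}
 \tfrac12=\delta_0>\delta_1>\delta_2>\cdots>0.
\end{equation}
In particular, the zeros of $\varphi$ and $\cos\pi x$ interlace on $(0,\infty)$, and
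\[ E=\bigcup_{k=0}^\infty\big(k+\tfrac12-\delta_k,\ k+\tfrac12\big). \]

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We fix $n\ge1$ and write $m\coloneqq n+\frac12$ and $\delta\coloneqq\delta_n$. By \eqref{eq:monotone}, $0<\delta<\frac12$. We first show that
\begin{equation}\label{eq:key}
 m\sin\pi\delta+\frac2\pi\cos\pi\delta\le\frac M2,
\end{equation}
and then solve this inequality.

\begin{proof}[Step 1: Proof of \eqref{eq:key}]
Replace $\delta_k$ by $\delta$ for every $k\ge1$ in the above description of $E$. By \eqref{eq:monotone}, this removes points to the left of $m$, where the integrand in \eqref{eq:E} is nonnegative, and adds points to the right of $m$, where it is nonpositive. The integral therefore does not increase. The new set consists of $(0,\frac12-\delta]$ and the points $k+\frac12-y$ with $k\ge0$ and $0<y<\delta$, so by Fubini's theorem
\[
 \frac M4\ge\int_0^{\frac12-\delta}\frac{m^2\cos\pi x}{m^2-x^2}\,dx
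 +\frac m2\int_0^\delta\sin\pi y\,\sum_{k=0}^\infty\frac{2m}{m^2-(k+\frac12-y)^2}\,dy .
\]
The first integral is at least $\int_0^{1/2-\delta}\cos\pi x\,dx=\frac1\pi\cos\pi\delta$. The series equals
\[
 \sum_{k=0}^\infty\Big(\frac1{n-k+y}+\frac1{n+k+1-y}\Big)
 \ge\sum_{k=0}^\infty\Big(\frac1{n-k+y}+\frac1{n+k+1+y}\Big)=\pi\cot\pi y,
\]
and so the second term is at least $\frac m2\int_0^\delta\pi\cos\pi y\,dy=\frac m2\sin\pi\delta$. This gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Step 2: Proof that $\delta<1/(8m)$]
Let $\sinc x\coloneqq(\sin x)/x$. Using $\sinc^2(\pi x/2)$ in \eqref{eq:problem}, we see that $M\le2$. Thus $h(\pi\delta)\le1$ by \eqref{eq:key}, where
\[ h(t)\coloneqq m\sin t+\frac2\pi\cos t . \]
Set $t_0\coloneqq\pi/(8m)\le\pi/12$. Since $\sinc$ and $\cos$ decrease on $[0,\frac\pi2]$,
\[
 h(t_0)=\frac\pi8\sinc t_0+\frac2\pi\cos t_0\ge\frac32\sin\frac\pi{12}+\frac2\pi\cos\frac\pi{12}
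 >1.5\cdot0.258+0.636\cdot0.965>1 .
\]
As $h$ is concave on $[0,\frac\pi2]$ and $h(\frac\pi2)=m>1$, we have $h>1$ on all of $[t_0,\frac\pi2]$. Hence $\pi\delta<t_0$, as required.
\end{proof}

We have proved \eqref{eq:main}. The last assertion of Theorem~\ref{thm:main} follows because
\[ \sum_{n=1}^\infty\frac1{(8n+4)^2}<\frac1{64}\sum_{n=1}^\infty\frac1{n(n+1)}=\frac1{64}. \]

\end{document}
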